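\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\indic}{\mathbf{1}}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vecV}{\boldsymbol{V}}
\newcommand{\vecW}{\boldsymbol{W}}
\newcommand{\vecX}{\boldsymbol{X}}
\newcommand{\vecY}{\boldsymbol{Y}}
\newcommand{\vecm}{\boldsymbol{m}}
\newcommand{\vecu}{\boldsymbol{u}}
\newcommand{\vecv}{\boldsymbol{v}}
\newcommand{\vecw}{\boldsymbol{w}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Cond}[Lem]{Condition}

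\title{A Short Proof of the Limit Theorem for\\
Empirical Beta and Bernstein Copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a sample whose copula $C$ has continuous first-order partial derivatives
$\dot C_j$, smoothing the empirical copula by Bernstein polynomials of
sufficiently high degree leaves its limit distribution unchanged. This is the
main theorem of Segers, Sibuya and Tsukahara [J.\ Multivariate Anal.\ 155 (2017)
35--51], and it covers the empirical beta copula.

A short proof is given of both the pointwise and the uniform part of the theorem,
under the original hypotheses. Although $\dot C_j$ may be discontinuous at the
boundary of the unit cube, its product with the Bernoulli standard deviation
$\sqrt{u_j(1-u_j)}$ is continuous on the whole cube. As a result, the boundary
region needs no separate estimate, and one elementary inequality of Popoviciu
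controls the bias as well as the stochastic error. The proof also yields a
non-asymptotic bound for the distance between the smoothed and unsmoothed
processes.

\bigskip\noindent
\textsl{AMS subject classifications}: 62G20, 62G30, 41A36\\
\textsl{Keywords}: Copula, Empirical beta copula, Empirical Bernstein copula,
Modulus of continuity
\end{abstract}

\section{Introduction}

Consider random vectors $\vecX_i=(X_{i,1},\ldots,X_{i,d})$, $i\in\{1,\ldots,n\}$,
not necessarily independent, which share a continuous distribution function with
copula $C$ (Sklar~\cite{Sklar59}). In terms of the ranks
$R_{i,j}=\sum_{k=1}^n\indic\{X_{k,j}\le X_{i,j}\}$, the empirical copula
(Deheuvels~\cite{Deh79}) is
\[
  \bbC_n(\vecu)=\frac1n\sum_{i=1}^n\prod_{j=1}^d\indic\{R_{i,j}/n\le u_j\},
  \qquad \vecu\in[0,1]^d.
\]
Its Bernstein polynomial $B_{\vecm}(\bbC_n)$ of degrees $\vecm=(m_1,\ldots,m_d)$
is the empirical Bernstein copula of Sancetta and Satchell~\cite{SS04}, whose
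asymptotic normality was obtained by Janssen et al.~\cite{JSV12}. The choice
$\vecm=(n,\ldots,n)$ gives the empirical beta copula of Segers, Sibuya and
Tsukahara~\cite{SST17}.

Theorem~3.6 of \cite{SST17} states that $\sqrt n\{B_{\vecm}(\bbC_n)-C\}$ and
$\sqrt n(\bbC_n-C)$ are asymptotically equivalent under conditions that involve
only the first-order partial derivatives $\dot C_j$ of $C$. Berghaus and
Segers~\cite{BS18} proved a weighted version for the empirical beta copula under
second-order conditions. Kojadinovic and Yi~\cite{KY24} extended the uniform part
to general smoothing distributions, and their result is applied in Kojadinovic
and Martini~\cite{KM26}.

Most of the work in \cite{SST17} goes into the bias $B_{\vecm}(C)-C$, because
$\dot C_j$ need not be uniformly continuous. The cube is cut into a boundary
strip and a core, on the core the smoothing integral is cut into a near and a far
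part, and three small parameters are chosen in turn. Two further near--far
arguments deal with the pointwise bias and with the stochastic error. The same
scheme is used in Kojadinovic~\cite{Koj22} to obtain rates.

We prove the theorem without cutting up the cube or the integrals and without tail
estimates. The Cauchy--Schwarz inequality attaches the factor
$\sqrt{u_j(1-u_j)}$ to the increments of $\dot C_j$, and we move this factor
inside the increment. The resulting function
\[
  g_j(\vecu)=\sqrt{u_j(1-u_j)}\,\dot C_j(\vecu)
\]
is uniformly continuous on $[0,1]^d$. The uniform bias bound then follows from
the same two-line lemma as the bound on the stochastic error, and the pointwise
bias bound is obtained along the way.

Several ingredients are borrowed. From \cite{SST17} we keep the binomial
representation, the decomposition into a stochastic term and a bias term, and the
idea of centering a first-order expansion of $C$. The lemma is the classical
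argument of Popoviciu~\cite{Pop35}, written in mean square. Our bias bound is a
weighted, multivariate counterpart of the estimate of order
$m^{-1/2}\omega(f';m^{-1/2})$ for $f\in C^1[0,1]$ in
Lorentz~\cite[Section~1.6]{Lor86}. The weight $\sqrt{u(1-u)}$ is standard in
approximation theory (Ditzian and Totik~\cite{DT87}). That a factor vanishing at
$u_j\in\{0,1\}$ removes the discontinuities of $\dot C_j$ is used in
Segers~\cite{Seg12}, where the factor is a Brownian bridge.

Section~\ref{sec:prelim} introduces the estimators and Popoviciu's lemma. The
theorem is stated and proved in Section~\ref{sec:asym}, and
Section~\ref{sec:concl} records two by-products of the proof.

\section{Bernstein polynomials and moduli of continuity}
\label{sec:prelim}

Throughout, $|\cdot|$ is the Euclidean norm, and $\|Z\|_2=(\E|Z|^2)^{1/2}$ for a
random variable or vector $Z$. The space $\ell^\infty([0,1]^d)$ of bounded real
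functions on the cube carries the supremum norm $\|\cdot\|_\infty$.

\subsection{Empirical Bernstein and beta copulas}

Fix $\vecm\in\bbN^d$ and $\vecu\in[0,1]^d$. Take independent random variables
$S_j\sim\mathrm{Binomial}(m_j,u_j)$ and put $\vecW=(S_1/m_1,\ldots,S_d/m_d)$. The
Bernstein polynomial of $f\colon[0,1]^d\to\bbR$ is given by
\[
  B_{\vecm}(f)(\vecu)=\E f(\vecW).
\]
Expectations are always taken over $\vecW$ only, with the sample held fixed. Write
\[
  m_*=\min(m_1,\ldots,m_d),\qquad
  \delta_{\vecm}=\sqrt{d/m_*},\qquad
  \sigma_j(\vecu)=\sqrt{u_j(1-u_j)}.
\]
The binomial mean and variance give
\begin{equation}
\label{eq:moments}
  \E W_j=u_j,\qquad
  \|W_j-u_j\|_2\le\frac{\sigma_j(\vecu)}{\sqrt{m_*}},\qquad
  \|\vecW-\vecu\|_2\le\delta_{\vecm}.
\end{equation}

The empirical beta copula is
$\bbC_n^\beta(\vecu)=n^{-1}\sum_{i=1}^n\prod_{j=1}^dF_{n,R_{i,j}}(u_j)$, where
$F_{n,r}(u)=\sum_{s=r}^n\binom ns u^s(1-u)^{n-s}$ is the
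$\mathrm{Beta}(r,n+1-r)$ distribution function. If $m_j=n$, then
$F_{n,r}(u_j)=\E\indic\{r/n\le W_j\}$. By the independence of the $W_j$, we
therefore have $\bbC_n^\beta=B_{(n,\ldots,n)}(\bbC_n)$, as observed in
\cite{SST17}.

\subsection{Popoviciu's inequality}

For $f\in\ell^\infty([0,1]^d)$ and $\delta>0$, let
\[
  \omega(f;\delta)=\sup\{|f(\vecv)-f(\vecw)|\colon
  \vecv,\vecw\in[0,1]^d,\ |\vecv-\vecw|\le\delta\}.
\]
If $f$ is continuous, then $\omega(f;\delta)\to0$ as $\delta\to0$, by compactness.
The next lemma does not require continuity.

\begin{Lem}
\label{lem:pop}
Let $f\in\ell^\infty([0,1]^d)$, $\vecu\in[0,1]^d$ and $\delta>0$. If $\vecY$ is a
random vector taking finitely many values in $[0,1]^d$ and
$\|\vecY-\vecu\|_2\le\delta$, then
\[
  \|f(\vecY)-f(\vecu)\|_2\le2\,\omega(f;\delta).
\]
\end{Lem}

\begin{proof}
The segment from $\vecu$ to $\vecY$ can be traversed in
$\lceil|\vecY-\vecu|/\delta\rceil$ steps of length at most $\delta$. Hence
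$|f(\vecY)-f(\vecu)|\le(1+|\vecY-\vecu|/\delta)\,\omega(f;\delta)$. Take
$\|\cdot\|_2$ on both sides.
\end{proof}

\section{Asymptotics for the smoothed empirical copulas}
\label{sec:asym}

Let $\vecm=\vecm(n)$ depend on the sample size, and define the processes
\[
  \bbG_n=\sqrt n(\bbC_n-C),\qquad
  \bbG_{n,\vecm}=\sqrt n\{B_{\vecm}(\bbC_n)-C\},\qquad
  \bbG_n^\beta=\sqrt n(\bbC_n^\beta-C).
\]
Since $B_{\vecm}$ is linear,
\begin{equation}
\label{eq:decomp}
  \bbG_{n,\vecm}-\bbG_n
  =\{B_{\vecm}(\bbG_n)-\bbG_n\}+\sqrt n\{B_{\vecm}(C)-C\}.
\end{equation}
Subsection~\ref{subsec:stoch} bounds the first summand, the stochastic term, and
Subsection~\ref{subsec:bias} bounds the second, the bias term. The theorem follows
in Subsection~\ref{subsec:thm}. Weak convergence ($\rightsquigarrow$), outer
probability ($\Pr^*$) and $o_P(1)$ are understood as in van der Vaart and
Wellner~\cite{VW96}.

\subsection{Stochastic term}
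\label{subsec:stoch}

\begin{Prop}
\label{prop:stoch}
For every sample and every $\vecm$,
\[
  \|B_{\vecm}(\bbG_n)-\bbG_n\|_\infty\le2\,\omega(\bbG_n;\delta_{\vecm}).
\]
The right-hand side is $o_P(1)$ if $m_*\to\infty$ and
$\bbG_n\rightsquigarrow\bbG$ in $\ell^\infty([0,1]^d)$ for a process $\bbG$ with
almost surely continuous paths.
\end{Prop}

\begin{proof}
The inequality follows from Lemma~\ref{lem:pop} with $f=\bbG_n$ and $\vecY=\vecW$.
For $r,\eta>0$, the set $\{f\colon\omega(f;r)\ge\eta\}$ is closed in
$\ell^\infty([0,1]^d)$, and $\delta_{\vecm}\le r$ for large $n$. By the
portmanteau theorem,
\[
  \limsup_{n\to\infty}\Pr^*\{\omega(\bbG_n;\delta_{\vecm})\ge\eta\}
  \le\Pr\{\omega(\bbG;r)\ge\eta\}.
\]
As $\bbG$ has continuous paths, the last probability tends to zero with $r$.
\end{proof}

\subsection{Bias term}
\label{subsec:bias}

The smoothness assumption of \cite{SST17} is due to Segers~\cite{Seg12}.

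\begin{Cond}
\label{cond:S}
For every $j\in\{1,\ldots,d\}$, the derivative $\dot C_j=\partial C/\partial u_j$
exists and is continuous on $I_j=\{\vecu\in[0,1]^d\colon0<u_j<1\}$.
\end{Cond}

Put $\dot C_j=0$ outside $I_j$. A copula is nondecreasing and $1$-Lipschitz in
each argument, so $0\le\dot C_j\le1$. Under Condition~\ref{cond:S},
\begin{equation}
\label{eq:g}
  g_j=\sigma_j\,\dot C_j\quad\text{is continuous on all of }[0,1]^d.
\end{equation}
Indeed, both factors are continuous on the relatively open set $I_j$. Continuity
at the other points follows from $0\le g_j\le\sigma_j$, since $\sigma_j$ is
continuous and vanishes there.

\begin{Lem}
\label{lem:mvt}
Assume Condition~\ref{cond:S}. For every $\vecm\in\bbN^d$ and $\vecu\in[0,1]^d$,
there is a random vector $\vecV$, taking finitely many values in $[0,1]^d$, such
that $\|\vecV-\vecu\|_2\le\delta_{\vecm}$ and
\begin{equation}
\label{eq:key}
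  \sqrt{m_*}\,|B_{\vecm}(C)(\vecu)-C(\vecu)|
  \le\sum_{j=1}^d\sigma_j(\vecu)\,\|\dot C_j(\vecV)-\dot C_j(\vecu)\|_2.
\end{equation}
\end{Lem}

\begin{proof}
Let $\vecw$ be one of the finitely many values that $\vecW$ takes with positive
probability. For $0<t<1$, the $j$th coordinate of $\vecu+t(\vecw-\vecu)$ is
constant if $u_j\in\{0,1\}$, because then $w_j=u_j$, and it lies in $(0,1)$
otherwise. By Condition~\ref{cond:S}, the chain rule thus applies to
$t\mapsto C\{\vecu+t(\vecw-\vecu)\}$ on $(0,1)$. This function is continuous on
$[0,1]$, so the mean value theorem provides a point $\vecv=\vecv(\vecw)$ on the
segment from $\vecu$ to $\vecw$ with
\[
  C(\vecw)-C(\vecu)=\sum_{j=1}^d(w_j-u_j)\,\dot C_j(\vecv).
\]
Put $\vecV=\vecv(\vecW)$. Then
$\|\vecV-\vecu\|_2\le\|\vecW-\vecu\|_2\le\delta_{\vecm}$ and, since
$\E(W_j-u_j)=0$,
\begin{equation}
\label{eq:cov}
  B_{\vecm}(C)(\vecu)-C(\vecu)
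  =\sum_{j=1}^d\E\bigl[(W_j-u_j)\{\dot C_j(\vecV)-\dot C_j(\vecu)\}\bigr].
\end{equation}
The Cauchy--Schwarz inequality and \eqref{eq:moments} give \eqref{eq:key}.
\end{proof}

Call $\vecu\in[0,1]^d$ a \emph{Lipschitz point} of $C$ if, for every $j$ with
$0<u_j<1$, the function $\dot C_j$ is Lipschitz on a neighborhood of $\vecu$ in
$[0,1]^d$. Every point admitted in Theorem~3.6(i) of \cite{SST17} is of this kind.

\begin{Prop}
\label{prop:bias}
Assume Condition~\ref{cond:S}, and let $m_*\to\infty$.
\begin{enumerate}[(i)]
\item At a Lipschitz point $\vecu$, we have
$B_{\vecm}(C)(\vecu)-C(\vecu)=O(1/m_*)$.
\item We have
\[
  \sqrt{m_*}\,\|B_{\vecm}(C)-C\|_\infty
  \le2\sum_{j=1}^d\{\omega(g_j;\delta_{\vecm})+\omega(\sigma_j;\delta_{\vecm})\}
  \to0,
\]
the inequality being valid for every $\vecm$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Only indices $j$ with $0<u_j<1$ contribute to \eqref{eq:key}. For such $j$,
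let $L$ be a Lipschitz constant for $\dot C_j$ within distance $\eps>0$ of
$\vecu$, and let $K=\max(L,1/\eps)$. As $0\le\dot C_j\le1$, we have
$|\dot C_j(\vecv)-\dot C_j(\vecu)|\le K|\vecv-\vecu|$ for all $\vecv\in[0,1]^d$.
The $j$th term in \eqref{eq:key} is therefore at most
$K\delta_{\vecm}=K\sqrt{d/m_*}$.

(ii) By the definition of $g_j$,
\[
  \sigma_j(\vecu)\{\dot C_j(\vecV)-\dot C_j(\vecu)\}
  =\{g_j(\vecV)-g_j(\vecu)\}
  -\dot C_j(\vecV)\{\sigma_j(\vecV)-\sigma_j(\vecu)\}.
\]
Use $|\dot C_j|\le1$ and apply Lemma~\ref{lem:pop} to $g_j$ and $\sigma_j$ with
$\vecY=\vecV$. The $j$th term in \eqref{eq:key} is then at most
$2\,\omega(g_j;\delta_{\vecm})+2\,\omega(\sigma_j;\delta_{\vecm})$, whatever
$\vecu$ may be. Both moduli tend to zero, because $\sigma_j$ and, by \eqref{eq:g},
$g_j$ are continuous on the cube.
\end{proof}

\subsection{The limit theorem}
\label{subsec:thm}

We now obtain Theorem~3.6 and Corollary~3.7 of \cite{SST17}.

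\begin{Thm}[Segers, Sibuya and Tsukahara]
\label{thm:main}
Assume Condition~\ref{cond:S}, and assume that $\bbG_n\rightsquigarrow\bbG$ in
$\ell^\infty([0,1]^d)$, where $\bbG$ has almost surely continuous paths. Let the
degrees $\vecm=\vecm(n)$ satisfy $m_*\to\infty$ as $n\to\infty$.
\begin{enumerate}[(i)]
\item If $\sqrt n=o(m_*)$, then $\bbG_{n,\vecm}(\vecu)=\bbG_n(\vecu)+o_P(1)$ at
every Lipschitz point $\vecu$ of $C$.
\item If $\liminf_{n\to\infty}m_*/n>0$, then
$\|\bbG_{n,\vecm}-\bbG_n\|_\infty=o_P(1)$, and
$\bbG_{n,\vecm}\rightsquigarrow\bbG$ in $\ell^\infty([0,1]^d)$.
\end{enumerate}
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:stoch}, the first summand in \eqref{eq:decomp} is
$o_P(1)$ uniformly on the cube. By Proposition~\ref{prop:bias}, the second is
$O(\sqrt n/m_*)=o(1)$ at $\vecu$ in case~(i), and it is $o(\sqrt{n/m_*})=o(1)$
uniformly in case~(ii). The weak convergence in~(ii) follows by Slutsky's lemma.
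\end{proof}

Since $\bbC_n^\beta=B_{(n,\ldots,n)}(\bbC_n)$, part~(ii) includes the empirical
beta copula.

\begin{Cor}
Under the assumptions on $C$ and $\bbG_n$ in Theorem~\ref{thm:main}, we have
$\|\bbG_n^\beta-\bbG_n\|_\infty=o_P(1)$ and $\bbG_n^\beta\rightsquigarrow\bbG$ in
$\ell^\infty([0,1]^d)$.
\end{Cor}

As in \cite{SST17}, the convergence of $\bbG_n$ is a hypothesis of the theorem.
Under Condition~\ref{cond:S}, it holds for independent observations
(Segers~\cite{Seg12}) and for many stationary time series (B\"ucher and
Volgushev~\cite{BV13}).

\section{Concluding Remarks}
\label{sec:concl}

The proof is quantitative. We have $\omega(\sigma_j;\delta)\le\sqrt\delta$,
because
$|\sigma_j(\vecv)-\sigma_j(\vecw)|^2\le|\sigma_j^2(\vecv)-\sigma_j^2(\vecw)|
\le|v_j-w_j|$. Under Condition~\ref{cond:S} alone, Propositions~\ref{prop:stoch}
and~\ref{prop:bias} therefore give, for every sample and every $\vecm$,
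\begin{equation}
\label{eq:nonasymp}
  \|\bbG_{n,\vecm}-\bbG_n\|_\infty
  \le2\,\omega(\bbG_n;\delta_{\vecm})
  +2\sqrt{\frac n{m_*}}\,\sum_{j=1}^d
  \bigl\{\omega(g_j;\delta_{\vecm})+\sqrt{\delta_{\vecm}}\bigr\}.
\end{equation}
The non-asymptotic bound for the empirical beta copula in
\cite[Proposition~2.8]{SST17} requires no smoothness, but on this scale it is of
order $\sqrt{\log n}$. The bound \eqref{eq:nonasymp} is strong enough to imply
Theorem~\ref{thm:main}(ii).

The proof also applies to other smoothing distributions. Let $\vecW$ have any law
on $[0,1]^d$ satisfying \eqref{eq:moments} for some real $m_*>0$; its components
may be dependent. In Lemma~\ref{lem:mvt}, take $\vecV=\vecu+T(\vecW-\vecu)$, with
$T$ uniform on $(0,1)$ and independent of $\vecW$. The fundamental theorem of
calculus then gives \eqref{eq:cov}, and the proof of Lemma~\ref{lem:pop} is valid
for arbitrary $\vecY$ when $f$ is Borel measurable. Hence \eqref{eq:nonasymp}
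persists. Since it holds for each sample separately, the law of $\vecW$ may depend
on the data. Taking $m_*=n/\kappa$ for a constant $\kappa>0$ recovers the
non-sequential case of the equivalence theorem of Kojadinovic and Yi~\cite{KY24},
in which $\Var(W_j)\le\kappa\,u_j(1-u_j)/n$.

\begin{thebibliography}{99}

\bibitem{BS18}
B.~Berghaus and J.~Segers, Weak convergence of the weighted empirical beta copula
process, \emph{J.\ Multivariate Anal.} 166 (2018) 266--281.

\bibitem{BV13}
A.~B\"ucher and S.~Volgushev, Empirical and sequential empirical copula processes
under serial dependence, \emph{J.\ Multivariate Anal.} 119 (2013) 61--70.

\bibitem{Deh79}
P.~Deheuvels, La fonction de d\'ependance empirique et ses propri\'et\'es. Un test
non param\'etrique d'ind\'ependance, \emph{Acad.\ Roy.\ Belg.\ Bull.\ Cl.\ Sci.}
65 (1979) 274--292.

\bibitem{DT87}
Z.~Ditzian and V.~Totik, \emph{Moduli of Smoothness}, Springer, New York, 1987.

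\bibitem{JSV12}
P.~Janssen, J.~Swanepoel and N.~Veraverbeke, Large sample behavior of the
Bernstein copula estimator, \emph{J.\ Statist.\ Plann.\ Inference} 142 (2012)
1189--1197.

\bibitem{Koj22}
I.~Kojadinovic, On Stute's representation for a class of smooth, possibly
data-adaptive empirical copula processes, arXiv:2204.11240 (2022).

\bibitem{KM26}
I.~Kojadinovic and T.~Martini, Tail-dependent smooth empirical copulas,
arXiv:2612.24842 (2026).

\bibitem{KY24}
I.~Kojadinovic and B.~Yi, A class of smooth, possibly data-adaptive nonparametric
copula estimators containing the empirical beta copula,
\emph{J.\ Multivariate Anal.} 201 (2024); arXiv:2106.10726.

\bibitem{Lor86}
G.~G.~Lorentz, \emph{Bernstein Polynomials}, 2nd ed., Chelsea, New York, 1986.

\bibitem{Pop35}
T.~Popoviciu, Sur l'approximation des fonctions convexes d'ordre sup\'erieur,
\emph{Mathematica (Cluj)} 10 (1935) 49--54.

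\bibitem{SS04}
A.~Sancetta and S.~Satchell, The Bernstein copula and its applications to modeling
and approximations of multivariate distributions, \emph{Econometric Theory} 20
(2004) 535--562.

\bibitem{Seg12}
J.~Segers, Asymptotics of empirical copula processes under non-restrictive
smoothness assumptions, \emph{Bernoulli} 18 (2012) 764--782.

\bibitem{SST17}
J.~Segers, M.~Sibuya and H.~Tsukahara, The empirical beta copula,
\emph{J.\ Multivariate Anal.} 155 (2017) 35--51; arXiv:1607.04430.

\bibitem{Sklar59}
A.~Sklar, Fonctions de r\'epartition \`a $n$ dimensions et leurs marges,
\emph{Publ.\ Inst.\ Statist.\ Univ.\ Paris} 8 (1959) 229--231.

\bibitem{VW96}
A.~W.~van der Vaart and J.~A.~Wellner, \emph{Weak Convergence and Empirical
Processes}, Springer, New York, 1996.

\end{thebibliography}

\end{document}
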